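\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
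\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Stationarity of Markov-modulated generalized Ornstein-Uhlenbeck processes with general modulators and in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the existence of strictly stationary solutions of $dV_t=dU_t\,V_{t-}+dL_t$ in $\RR^d$, where $(U,L)$ is the additive component of a Markov additive process. The modulator may be any stationary ergodic Markov process on a Polish space, and no regeneration, irreducibility or moment condition is imposed. This extends a theorem of Behme and Sideris for $d=1$ and countable state spaces. Causal stationarity is characterized by the convergence of an exponential functional on an invariant affine bundle, and also by an integral test of Goldie-Maller type. For invertible flows we characterize non-causal stationarity as well. As a consequence we obtain a non-causal counterpart of the Bougerol-Picard theorem: under logarithmic moments, and in the absence of invariant algebraic sets, a stationary solution exists if and only if no Lyapunov exponent vanishes. From dimension three on it does not suffice to exclude invariant affine subspaces.
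\end{abstract}

2020 {\sl Mathematics subject classification.} 60G10, 60H10, 60J25 (primary), 60H25, 37H15 (secondary)\\

{\sl Keywords:} exponential functional; generalized Ornstein-Uhlenbeck process; Lyapunov exponent; Markov additive process; non-causal solution; perpetuity; stationary process

\section{Introduction}\label{S0}

Let $((\xi,\eta),J)$ be a bivariate Markov additive process (MAP). The associated \emph{Markov-modulated generalized Ornstein-Uhlenbeck (MMGOU) process} is
\begin{equation}\label{explicit}
V_t=e^{-\xi_t}\Big(V_0+\int_{(0,t]}e^{\xi_{s-}}d\eta_s\Big),\quad t\ge 0.
\end{equation}
It was introduced by Behme and Sideris \cite{BS}, following the construction of de Haan and Karandikar \cite{dHK} for L\'evy processes, and it solves the SDE
\begin{equation}\label{SDE}
dV_t=dU_t\,V_{t-}+dL_t,\quad t\ge0,
\end{equation}
for a second MAP $((U,L),J)$. Suppose that $J$ is an ergodic chain on a countable set. Then by \cite[Thm.~3.3]{BS} a causal strictly stationary MMGOU process exists if and only if an exponential integral of the dual MAP converges in probability, or \eqref{SDE} has a solution of the form $c(J_t)$. Non-causal solutions are classified in \cite[Prop.~3.6]{BS} for finite state spaces, and the infinite case is left open in \cite[Rem.~3.7]{BS}. The L\'evy case is due to \cite{LM} and \cite{BLM}. The later studies of moments \cite{BDS} and tails \cite{AB} also concern scalar processes with discrete modulators.

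The proof in \cite{BS} goes through \cite{BS20} and the work of Alsmeyer and Buckmann \cite{ABu}. It cuts the path at the returns of $J$ to a fixed state and then relies on the theorem of Goldie and Maller \cite{GM} for scalar i.i.d.\ recursions. This is not possible if $J$ has no regeneration times, as for a quasi-periodic seasonal factor, or if $U$ is matrix-valued. Sufficient conditions for general ergodic coefficients are classical: under logarithmic moments it is enough that the Lyapunov exponents are negative \cite{Brandt,BP} or, if non-causal solutions are admitted, non-zero \cite{AC}, \cite[Sec.~5.6]{Arnold}. For i.i.d.\ matrix coefficients, Bougerol and Picard \cite{BP} proved the converse for causal solutions when no proper affine subspace is invariant, and Erhardsson \cite{Erh} found criteria free of moments when the matrix products tend to zero. Behme and Lindner \cite{BL} treat the multivariate L\'evy-driven process under additional conditions, and non-causal solutions for a constant coefficient matrix are characterized in \cite{BLV}. We know of no characterization for general modulators, even if $d=1$, and of no general characterization of non-causal stationarity for random matrix coefficients, even if they are i.i.d.

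In this paper we consider \eqref{SDE} in $\RR^d$ with an arbitrary stationary ergodic Markov process $J$. Section \ref{S1} provides two tools which replace regeneration. First, as soon as one solution does not escape to infinity, there is a stationary solution which is a function of the driving MAP. Second, the flow contracts the affine hull of the conditional law of this solution given the future.

In Section \ref{S2} we characterize causal stationarity. Theorem \ref{thm-causal} needs no further hypothesis, and the flow may be singular. Besides the representation as an exponential functional it contains an integral test, in which a set of positive measure plays the role of the recurrent state.

Section \ref{S3} is devoted to non-causal solutions. Here we assume, as \cite{BS} does, that the flow is invertible. Theorem \ref{thm-scalar} settles the scalar case for every modulator, including uniqueness, and Theorem \ref{thm-general} gives the criterion in arbitrary dimension. If there is no invariant family of algebraic sets, it reduces to hyperbolicity and the convergence of a two-sided exponential functional (Theorem \ref{thm-irred}), and under logarithmic moments to the absence of a zero Lyapunov exponent (Theorem \ref{thm-lyap}). Example \ref{ex-quadric} shows that algebraic sets cannot be replaced by affine subspaces.

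\section{The Markov-modulated GOU process with a general modulator}\label{S1}

We fix the setting in Section \ref{S1a}, and develop the two tools just mentioned in Sections \ref{S1b} and \ref{S1c}.

\subsection{Preliminaries on Markov additive processes and affine flows}\label{S1a}

Let $S$ be a Polish space and let $((U,L),J)$ be a c\`adl\`ag MAP on $(\RR^{d\times d}\times\RR^d)\times S$, cf.\ \cite{Cinlar}. Thus, given the history up to time $s$, the law of $(U_{s+t}-U_s,L_{s+t}-L_s,J_{s+t})_{t\ge0}$ depends on $J_s$ only. We assume that $(U,L)$ is a semimartingale and that $J$ is stationary and ergodic with marginal law $\pi$. Ergodicity merely means that shift-invariant events are trivial.

Extend the MAP to the time axis $\RR$ and realize it on path space, with shifts $\theta_t$. Let $\cF^-_t$ and $\cF^+_t$ be generated by the null sets, the values of $J$ and the increments of $(U,L)$ on $(-\infty,t]$ and on $[t,\infty)$, respectively. By \cite[Thm.~V.7]{Protter} and linearity, the solution of \eqref{SDE} which starts from $x$ at time $s$ has the form
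\[
\Psi_{s,t}x=A_{s,t}x+B_{s,t},\quad s\le t.
\]
Only the following properties will be used.
\begin{itemize}
\item[(F1)] $(\theta_t)_{t\in\RR}$ is a measurable, measure-preserving and ergodic flow on a standard probability space $(\Omega,\cF,\PP)$, and $J_t=J_0\circ\theta_t$.
\item[(F2)] $\cF_t^\pm=\theta_t^{-1}\cF_0^\pm$, and both $\cF_t^-$ and $\cF^+_{-t}$ increase to $\cF$ as $t\to\infty$. The $\sigma$-fields $\cF_0^-$ and $\cF_0^+$ contain $\sigma(J_0)$ and are conditionally independent given $J_0$.
\item[(F3)] $\Psi_{s,t}=\Psi_{0,t-s}\circ\theta_s$ is jointly measurable in $(s,t,\omega)$, and $\cF_s^+\cap\cF_t^-$-measurable for fixed $s,t$. Further $\Psi_{s,s}=\Id$, and $\Psi_{s,t}=\Psi_{u,t}\Psi_{s,u}$ a.s.\ whenever $s\le u\le t$.
\end{itemize}
The flow is ergodic because an invariant event lies in $\cF_0^-\cap\cF_0^+$, which by (F2) equals $\sigma(J_0)$ up to null sets. By \cite{PS}, the single map $\theta_h$ is ergodic for all but countably many $h$, and we choose the unit of time so that $\theta_1$ is ergodic. All results below also hold, with the same proofs, on the time axis $\ZZ$, that is, for Markov-modulated random recurrence equations.

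In the situation of \eqref{explicit} we have $A_{s,t}=e^{-(\xi_t-\xi_s)}$ and
\[
B_{-t,0}=\int_{(-t,0]}e^{\xi_{s-}}d\eta_s,\qquad A_{0,t}^{-1}B_{0,t}=\int_{(0,t]}e^{\xi_{s-}}d\eta_s .
\]
Read in reversed time, the first expression is the exponential integral of the dual MAP used in \cite{BS}.

We write $\PP_j=\PP(\cdot\,|J_0=j)$. For a random object $Z$ on $\Omega$, such as a vector, a subspace or a measure, we put $Z_t:=Z\circ\theta_t$. Since $Z$ and $Z_t$ have the same law, ergodicity gives for real-valued $Z$
\begin{equation}\label{mono}
Z\le Z_t\ \text{ a.s.\ for all }t\ge0\quad\Longrightarrow\quad Z\text{ is a.s.\ constant.}
\end{equation}
The image of a measure $\mu$ under a map $g$ is denoted by $g\mu$, and $\aff\mu$ and $\spa\mu$ are the affine and the linear hull of its support.

\begin{defin}
An \emph{MMGOU process} is a process $V_t=\Psi_{0,t}V_0$, $t\ge0$, where $V_0$ is a random vector on a possibly enlarged probability space. It is \emph{causal} if $V_0$ and $\cF_0^+$ are conditionally independent given $J_0$. It \emph{escapes} if
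\[
\lim_{T\to\infty}\frac1T\int_0^T\PP(|V_t|\le K)\,dt=0\quad\text{for all }K>0.
\]
A \emph{strong solution} is an $\cF$-measurable random vector $X$ with $X_t=\Psi_{0,t}X$ a.s.\ for all $t\ge0$.
\end{defin}

Strict stationarity of an MMGOU process refers to the law of $V$ alone, and it clearly rules out escape. A strong solution $X$ yields the strictly stationary MMGOU process $(X_t)_{t\ge0}$, which is causal if $X$ is $\cF_0^-$-measurable. As in \cite{BS}, non-causal processes are defined through the flow, and we do not discuss \eqref{SDE} in an enlarged filtration.

\subsection{From non-escaping processes to strong solutions}\label{S1b}

We need a substitute for the mean of a distribution. It is supplied by the centre points of Rado \cite{Rado}.

\begin{lem}\label{lem-centre}
There is a Borel map $z$ from the probability measures on $\RR^d$ to $\RR^d$ such that $z(g\nu)=g(z(\nu))$ for every affine map $g:\RR^d\to\RR^d$ which is injective on $\aff\nu$.
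\end{lem}
\begin{proof}
Let $C(\nu)$ be the intersection of all closed convex sets of $\nu$-measure greater than $d/(d+1)$. Some of these sets are compact, and any $d+1$ of them intersect. By Helly's theorem $C(\nu)$ is non-empty, compact and convex. It suffices to intersect subsets of $\aff\nu$, so $C(g\nu)=gC(\nu)$ for $g$ as stated. Let $z(\nu)$ be the centroid of $C(\nu)$ with respect to Lebesgue measure on its affine hull.

For measurability, note that $x\notin C(\nu)$ if and only if $x$ lies outside the closure of an open half-space of measure greater than $d/(d+1)$. This is an open condition on $(\nu,x)$. Hence $C$ has a closed graph and is Borel, while the centroid is continuous on the compact convex sets of any fixed dimension.
\end{proof}

\begin{Prop}\label{prop-strong}
If some MMGOU process does not escape, then a strong solution exists. If this process is causal, the strong solution can be chosen $\cF_0^-$-measurable.
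\end{Prop}
\begin{proof}
We use Krylov-Bogolyubov averaging for random measures, cf.\ \cite[Sec.~1.5]{Arnold}. Let $\rho$ be the conditional law of $V_0$ given $\cF_0^+$, and set
\[
\rho^t:=(\Psi_{0,t}\rho)\circ\theta_{-t},\qquad \bar\rho^{\,T}:=\frac1T\int_0^T\rho^t\,dt.
\]
Then $\EE\rho^t$ is the law of $V_t$. Moreover $\Psi_{0,s}\rho^t=\rho^{t+s}\circ\theta_s$, so that $\Psi_{0,s}\bar\rho^{\,T}-\bar\rho^{\,T}\circ\theta_s$ has total variation at most $2s/T$.

The $\bar\rho^{\,T}$ lie in the unit ball of the dual of the separable space $L^1(\Omega;C_0(\RR^d))$. As $V$ does not escape, they converge weak$^*$ along some sequence $T_n\to\infty$ to a random sub-probability measure $\nu$ with $\EE\nu(\RR^d)>0$. For a bounded random variable $Z\ge0$ and $\phi,\chi\in C_0(\RR^d)$ with $\phi\ge0$ and $0\le\chi\le1$, we obtain
\[
\EE\big[Z\,\nu\big(\chi\cdot(\phi\circ\Psi_{0,s})\big)\big]
\le\lim_{n\to\infty}\EE\big[Z\,(\bar\rho^{\,T_n}\circ\theta_s)(\phi)\big]=\EE[Z\,\nu_s(\phi)].
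\]
Letting $\chi\uparrow1$ shows that $\Psi_{0,s}\nu\le\nu_s$ a.s. By \eqref{mono} the total mass of $\nu$ is a positive constant. Hence $\Psi_{0,s}\nu=\nu_s$, and we may normalize $\nu$ to a probability measure.

Now $\dim\aff\nu_s\le\dim\aff\nu$. By \eqref{mono} equality holds, so $\Psi_{0,s}$ is a.s.\ injective on $\aff\nu$. Thus $X=z(\nu)$ is a strong solution by Lemma \ref{lem-centre}. In the causal case $\rho$ is a function of $J_0$. Then all $\rho^t$ are $\cF_0^-$-measurable, and so are $\nu$ and $X$.
\end{proof}

\begin{remark}\label{rem-skeleton}
Suppose only that $X_1=\Psi_{0,1}X$ a.s. Then $\Psi_{0,t+1}X=(\Psi_{0,t}X)\circ\theta_1$. The law of $\Psi_{0,t}X$ is therefore periodic in $t$, and this process does not escape.
\end{remark}

\subsection{Contraction along a strong solution}\label{S1c}

\begin{lem}\label{lem-span}
To each probability measure $\mu$ on a Euclidean space one can assign, in a Borel way, a number $\kappa(\mu)\in\NN$ such that for all $k\ge\kappa(\mu)$, all $\varepsilon>0$ and all linear maps $M$ into a Euclidean space,
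\[
\mu(\{v:|Mv|<\varepsilon\})>1-1/k\quad\Longrightarrow\quad\|M|_{\spa\mu}\|\le k\varepsilon .
\]
\end{lem}
\begin{proof}
It suffices to treat $\varepsilon=1$ and real-valued $M$. Choose a basis of $\spa\mu$ in the support of $\mu$, and small balls in $\spa\mu$ around its elements. Then any choice of one vector from each ball is a basis, in which the coordinates of unit vectors have $\ell^1$-norm bounded by a fixed $K$. If $k\ge K$ and each ball has mass at least $1/k$, then the premise forces $\{|Mv|<1\}$ to meet every ball, and the conclusion follows. Let $\kappa(\mu)$ be the least $k$ for which the implication holds; it then holds for all larger $k$. The premise is open in $M$ and the conclusion is closed, so only rational $M$ have to be tested. Hence $\kappa$ is Borel.
\end{proof}

Given a strong solution $X$, let $\nu^+$ be its conditional law given $\cF_0^+$. Let $W^+:=\aff\nu^+$, and let $E^+$ be the linear space parallel to $W^+$. We write $\kappa^+$ for the value of $\kappa$ at the image of $\nu^+$ under $x\mapsto(x,1)$. The next lemma rests on the martingale argument of Furstenberg \cite{Fur}, which also underlies \cite{BP}. For a strong solution the limit of the martingale is known in advance to be a point mass.

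\begin{lem}\label{lem-contract}
Let $X$ be a strong solution and set
\[
r(t):=\sup_{x\in W^+_{-t}}\frac{|\Psi_{-t,0}x-X|}{1+|x|},\qquad\text{so that}\qquad\|A_{-t,0}|_{E^+_{-t}}\|\le r(t).
\]
\begin{itemize}
\item[a)] $\Psi_{0,t}W^+\subset W_t^+$ a.s.\ for all $t\ge0$.
\item[b)] $r(t)\to0$ in probability as $t\to\infty$. Moreover, for every $k$ we have $r(n)\one_{\{\kappa^+_{-n}\le k\}}\to0$ a.s.\ as $n\to\infty$ in $\NN$.
\end{itemize}
\end{lem}
\begin{proof}
a) The preimage of $W_t^+$ under $\Psi_{0,t}$ is an $\cF_0^+$-measurable affine subspace which a.s.\ contains $X$. It therefore carries $\nu^+$.

b) Since $X=\Psi_{-t,0}X_{-t}$, the conditional law of $X$ given $\cF^+_{-t}$ is $\Psi_{-t,0}\nu^+_{-t}$. Along any sequence $t_n\uparrow\infty$ it converges a.s.\ weakly to $\delta_X$, by martingale convergence. Thus for all $\varepsilon>0$
\[
\nu^+_{-t_n}\big(\{x:|\Psi_{-t_n,0}x-X|<\varepsilon\}\big)\to1\quad\text{a.s.}
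\]
Lemma \ref{lem-span}, applied to $M(x,y)=A_{-t_n,0}x+y(B_{-t_n,0}-X)$, gives $r(t_n)\le k\varepsilon$ for all large $n$ with $\kappa^+_{-t_n}\le k$. This proves the second claim. The first follows because $\PP(\kappa^+_{-t}>k)$ does not depend on $t$ and vanishes as $k\to\infty$.
\end{proof}

\section{Causal stationarity of the Markov-modulated GOU process}\label{S2}

Throughout this section the matrices $A_{s,t}$ may be singular. We first introduce the objects which enter the criterion.

\subsection{Return times and invariant affine bundles}\label{S2a}

For an event $\Gamma$ with $\PP(\Gamma)>0$, let $\dots<\tau_{-1}<\tau_0\le0<\tau_1<\dots$ be the integers $n$ with $\theta_n\omega\in\Gamma$. We recall, see e.g.\ \cite{Petersen}, that the first return map $\vartheta=\theta_{\tau_1}$ is invertible, measure-preserving and ergodic under $\PP(\cdot\,|\Gamma)$, that $\tau_n/n\to1/\PP(\Gamma)$ a.s.\ as $|n|\to\infty$, and that Kac's formula holds:
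\begin{equation}\label{kac}
\EE\Big[\one_\Gamma\sum_{n=0}^{\tau_1-1}Z_n\Big]=\EE Z\quad\text{for all random variables }Z\ge0.
\end{equation}
For $\Gamma=\{J_0\in D\}$ we write $\PP_D=\PP(\cdot\,|\Gamma)$.

The following lemma is a matrix version of a result of Kesten \cite{Kesten}. Under a logarithmic moment it can be found in \cite{BP}.

\begin{lem}\label{lem-exp}
Let $(a_n)_{n\in\ZZ}$ be a stationary ergodic sequence of matrices such that $p_n:=a_0a_{-1}\cdots a_{-n+1}\to0$ a.s. Then $\limsup_n n^{-1}\log\|p_n\|<0$ a.s.
\end{lem}
\begin{proof}
Choose $n_0$ such that $\beta:=\PP(\sup_{n\ge n_0}\|p_n\|\le1/2)>0$. Call $m\ge0$ good if $\|a_{-m}\cdots a_{-m-n+1}\|\le1/2$ for all $n\ge n_0$. The good integers a.s.\ have density $\beta$. Let $m_1$ be the first of them, and $m_{i+1}$ the first one which is at least $m_i+n_0$. Then $l(n):=\#\{i:m_i\le n-n_0\}$ satisfies $\liminf l(n)/n\ge\beta/n_0$. Splitting $p_n$ at $m_1,\dots,m_{l(n)}$ gives $\|p_n\|\le\|p_{m_1}\|2^{-l(n)}$ for large $n$.
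\end{proof}

\begin{defin}
An \emph{invariant affine bundle} is a measurable family $H=(H(j))_{j\in S}$ of non-empty affine subspaces of $\RR^d$ such that $\Psi_{0,t}H(J_0)\subset H(J_t)$ a.s.\ for all $t\ge0$.
\end{defin}

Write $H(j)=c(j)+E(j)$ with a linear space $E(j)$ and $c(j)\perp E(j)$. Let $A^H_{s,t}$ be the matrix which agrees with $A_{s,t}$ on $E(J_s)$ and vanishes on $E(J_s)^\perp$, and put
\[
B^H_{s,t}:=\Psi_{s,t}c(J_s)-c(J_t)\in E(J_t).
\]
For $H\equiv\RR^d$ these are just $A_{s,t}$ and $B_{s,t}$. In general we have, a.s.\ for $s\le u\le t$,
\begin{equation}\label{cocycleH}
A^H_{s,t}=A^H_{u,t}A^H_{s,u},\qquad B^H_{s,t}=A_{u,t}B^H_{s,u}+B^H_{u,t}.
\end{equation}
Finally let $R\ge1$, let $D\subset S$ with $\pi(D)>0$, and let $\tau_n$ be the integer times at which $J$ is in $D$. We define
\begin{align*}
T_{D,R}(j,x)&:=\EE_j\big[\inf\{n\ge0:|A_{0,\tau_n}x|\le R\}\big],\quad j\in D,\ x\in\RR^d,\\
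I(H,D,R)&:=\int_{D\times\RR^d}T_{D,R}(j,x)\;\PP_D\big(J_{\tau_1}\in dj,\,B^H_{0,\tau_1}\in dx\big).
\end{align*}
So $I(H,D,R)$ is the mean number of returns to $D$ needed to discount the input of one excursion to the level $R$.

\subsection{The criterion for causal stationarity}\label{S2b}

The main result of this section extends \cite[Thm.~3.3]{BS} to all modulators, all dimensions and all jump sizes of $U$.

\begin{theorem}\label{thm-causal}
The following are equivalent.
\begin{itemize}
\item[(i)] There is a causal strictly stationary MMGOU process.
\item[(ii)] There is a causal MMGOU process which does not escape.
\item[(iii)] There is an invariant affine bundle $H$ such that, in probability as $t\to\infty$, $A^H_{-t,0}\to0$ and $B^H_{-t,0}$ converges to a finite random vector.
\item[(iv)] There are an invariant affine bundle $H$, a set $D$ with $\pi(D)>0$ and $R\ge1$ such that
\[
\lim_{n\to\infty}A^H_{\tau_{-n},0}=0\quad\PP_D\text{-a.s.}\qquad\text{and}\qquad I(H,D,R)<\infty.
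\]
\end{itemize}
Under (iii), $X=c(J_0)+\lim_{t\to\infty}B^H_{-t,0}$ is an $\cF_0^-$-measurable strong solution, and every such solution has this form. Moreover, if (i)--(iv) hold, then there are a bundle $H$, levels $R_k$ and sets $S_k\subset S$ with $\pi(S_k)\to1$, such that (iv) holds for $H$, $R_k$ and every $D\subset S_k$ with $\pi(D)>0$.
\end{theorem}

We compare the theorem with the known cases before turning to its proof.

\begin{remarks}
\begin{enumerate}
\item Suppose that $H\equiv\RR^d$ is the only invariant affine bundle, which for $|S|=1$ is the irreducibility assumption of \cite{BP}. Then (iii) gives $V_t-X_t=A_{0,t}(V_0-X)\to0$ in probability for every MMGOU process. In particular the stationary law is unique.
\item If $\pi(\{j\})>0$, then $j\in S_k$ for large $k$, so one may take $D=\{j\}$. In the situation of \eqref{explicit}, with $H\equiv\RR$, the first part of (iv) then says that the random walk $\xi_{\tau_n}$ drifts to $\infty$. Its mean passage time over a high level $y$ is of order $y/\EE_j[\xi_{\tau_1}^+\wedge y]$, see \cite{KM}. The test thus becomes
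\[
\int_{(1,\infty)}\frac{\log q}{\EE_j[\xi_{\tau_1}^+\wedge\log q]}\;\PP_j(|B_{0,\tau_1}|\in dq)<\infty,
\]
which is the form known from \cite{GM,ABu,BS20}. For $|S|=1$, finiteness of $I$ corresponds to condition (vi) of \cite[Thm.~2.1]{Erh}. Its necessity is proved there by independence and the Kochen-Stone lemma, whereas we use Kac's formula.
\item If $d=1$ and $\PP(A_{0,1}=0)>0$, i.e.\ if $U$ has jumps of size $-1$, then $\PP(A_{-t,0}=0)\to1$. Hence (iii) holds with $H\equiv\RR$ for every $L$.
\end{enumerate}
\end{remarks}

\begin{proof}[Proof of Theorem \ref{thm-causal}]
Clearly (i) implies (ii).

(ii)$\Rightarrow$(iii). By Proposition \ref{prop-strong} there is an $\cF_0^-$-measurable strong solution. Let $X$ be any such solution. By (F2), $\nu^+$ is a function of $J_0$, so we can write $W^+=H(J_0)$ and $\kappa^+=\kappa(J_0)$. By Lemma \ref{lem-contract}, $H$ is an invariant affine bundle, and in
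\begin{equation}\label{bounds}
\|A^H_{-t,0}\|\le r(t),\qquad|c(J_0)+B^H_{-t,0}-X|\le r(t)\,(1+|c(J_{-t})|)
\end{equation}
both right-hand sides tend to zero in probability. This proves (iii) and the representation of $X$.

(iii)$\Rightarrow$(i). The limit $X=\lim_t\Psi_{-t,0}c(J_{-t})$ is $\cF_0^-$-measurable, and $\Psi_{0,s}X=\lim_t\Psi_{-t,s}c(J_{-t})=X_s$.

For the remaining implications, given $H$, $D$ and $R$, set
\[
b_m:=B^H_{\tau_{m-1},\tau_m},\qquad N_m:=\inf\{n\ge0:|A_{\tau_m,\tau_{m+n}}b_m|\le R\},\quad m\in\ZZ.
\]
The sequence $(J_{\tau_m},b_m,N_m)$ is stationary under $\PP_D$. Conditioning on $\cF_0^-$ and using (F2) gives
\begin{equation}\label{EN}
\EE_DN_m=\EE_DN_0=\EE_DT_{D,R}(J_0,b_0)=I(H,D,R).
\end{equation}

(ii)$\Rightarrow$(iv). Take $H$ as above and let $S_k':=\{j:\kappa(j)\le k,\ |c(j)|\le k\}$. By \eqref{bounds} and Lemma \ref{lem-contract} b), along the integers $n$ with $J_{-n}\in S_k'$ we a.s.\ have $A^H_{-n,0}\to0$ and $B^H_{-n,0}\to X-c(J_0)$. So the first part of (iv) holds for all $D\subset S_k'$, and the $\cF_0^-$-measurable variable
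\[
Y^{(k)}:=\sup_{n\ge0}|B^H_{-n,0}|\one_{\{J_{-n}\in S_k'\}}
\]
is a.s.\ finite. Put $G:=\{2Y^{(k)}\le R_k\}$, where $R_k\ge1$ is so large that
\[
S_k:=\{j\in S_k':\PP_j(G)\ge1/2\}
\]
satisfies $\pi(S_k)\ge\pi(S_k')-1/k$. Then $\pi(S_k)\to1$.

Let $D\subset S_k$ with $\pi(D)>0$, let $R=R_k$, and set $\sigma:=\inf\{n\ge1:\vartheta^n\omega\in G\}$. Under $\PP_D$ both $J_0$ and $J_{\tau_1}$ lie in $S_k'$, so \eqref{cocycleH} yields
\begin{equation}\label{killed}
|A_{\tau_1,\tau_\sigma}b_1|=|B^H_{0,\tau_\sigma}-B^H_{\tau_1,\tau_\sigma}|\le2\,Y^{(k)}\circ\vartheta^\sigma\le R.
\end{equation}
Hence $N_1\le\sigma$. Now $N_1$ is $\cF_0^+$-measurable, while $G\in\cF_0^-$. By (F2) and Kac's formula for $\vartheta$,
\[
\tfrac12\EE_DN_1\le\EE_D[\one_GN_1]\le\EE_D[\one_G\sigma]=1.
\]
In view of \eqref{EN} this proves (iv) and the last assertion of the theorem.

(iv)$\Rightarrow$(ii). We claim that
\begin{equation}\label{abs}
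\sum_{m\le0}|A_{\tau_m,0}b_m|<\infty\quad\PP_D\text{-a.s.}
\end{equation}
As $\sum_{m\le0}\PP_D(m+N_m>0)=\EE_DN_0<\infty$, only finitely many terms have $m+N_m>0$. A term with $m+N_m=n\le0$ is at most $R\|A^H_{\tau_n,0}\|$, because $A_{\tau_m,\tau_n}b_m$ lies in $E(J_{\tau_n})$ and has norm at most $R$. The number $\zeta(n)$ of indices $m$ with $m+N_m=n$ has mean $\sum_{l\ge0}\PP_D(N_0=l)=1$. By the Borel-Cantelli lemma, $\zeta(n)\le n^2$ for all but finitely many $n$. Since $\|A^H_{\tau_n,0}\|$ decays exponentially as $n\to-\infty$ by Lemma \ref{lem-exp}, the sum $\sum_{n\le0}\zeta(n)\|A^H_{\tau_n,0}\|$ is finite, and \eqref{abs} follows.

By \eqref{cocycleH} and \eqref{abs}, the limit $X:=\lim_n\Psi_{\tau_{-n},0}c(J_{\tau_{-n}})$ exists $\PP_D$-a.s. Decomposing according to the value of $\tau_0$, and writing $\Psi_{\tau_{-n},0}=\Psi_{\tau_0,0}\Psi_{\tau_{-n},\tau_0}$, we see that it exists $\PP$-a.s. It is $\cF_0^-$-measurable and satisfies $X_1=\Psi_{0,1}X$. So (ii) follows from Remark \ref{rem-skeleton}.
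\end{proof}

If the linear part has logarithmic moments, the test becomes a local logarithmic moment condition. In this case Kingman's theorem shows that $\gamma(H):=\lim_nn^{-1}\log\|A^H_{-n,0}\|\in[-\infty,\infty)$ exists a.s.\ and is constant.

\begin{cor}\label{cor-log}
Assume that $A_{0,1}$ is a.s.\ invertible and $\EE\log^+\|A_{0,1}^{\pm1}\|<\infty$. Then a causal strictly stationary MMGOU process exists if and only if there are an invariant affine bundle $H$ and a set $D$ with $\pi(D)>0$ such that
\[
\gamma(H)<0\qquad\text{and}\qquad\EE_D\log^+|B^H_{0,\tau_1}|<\infty .
\]
\end{cor}
\begin{proof}
The two conditions imply \eqref{abs}, since $\log^+|b_m|=o(|m|)$ a.s., and we conclude as before. Conversely, take $H,D,R,G$ and $\sigma$ from the proof of (ii)$\Rightarrow$(iv). Lemma \ref{lem-exp} and the linear growth of $\tau_n$ give $\gamma(H)<0$. By \eqref{killed},
\[
\log^+|b_1|\le\log R+\sum_{n=0}^{\tau_\sigma-1}\log^+\|A^{-1}_{n,n+1}\|.
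\]
As $\tau_\sigma$ is the first return time to $G\cap\{J_0\in D\}$, (F2) and \eqref{kac} yield
\[
\tfrac12\EE_D\log^+|b_1|\le\EE_D[\one_G\log^+|b_1|]\le\log R+\pi(D)^{-1}\EE\log^+\|A_{0,1}^{-1}\|<\infty.\qedhere
\]
\end{proof}

\section{Non-causal stationarity of the Markov-modulated GOU process}\label{S3}

From now on we assume that every $A_{s,t}$ is a.s.\ invertible. For $d=1$ this is the assumption $\Delta U\ne-1$ of \cite{BS}. The \emph{reversed flow}
\[
\check\Psi_{s,t}:=\Psi_{-t,-s}^{-1},\qquad\check\theta_t:=\theta_{-t},\qquad\check\cF_t^\pm:=\cF_{-t}^\mp
\]
then satisfies (F1)--(F3) and has the same strong solutions as $\Psi$. For a strong solution $X$, let $W^-$ be the affine hull of its conditional law given $\cF_0^-$, and let $E^-$ be the parallel linear space. We call a random affine subspace $W$ \emph{invariant} if $\Psi_{0,t}W=W_t$ a.s.\ for all $t\ge0$. Its dimension is then a.s.\ constant.

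\begin{lem}\label{lem-transversal}
For every strong solution $X$, the spaces $W^-$ and $W^+$ are invariant and $E^-\cap E^+=\{0\}$ a.s. Hence $W^-\cap W^+=\{X\}$ a.s.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem-contract} to $\Psi$ and $\check\Psi$. The inclusions in a) are equalities, by \eqref{mono} applied to the dimensions. On the event $E^-\cap E^+\ne\{0\}$ we have
\[
1\le\|A_{0,t}^{-1}|_{E_t^-}\|\,\|A_{0,t}|_{E^+}\|,
\]
and both factors tend to zero in probability by b) and stationarity.
\end{proof}

\subsection{The one-dimensional case}\label{S3a}

The next theorem removes the restrictions on the state space from \cite[Thm.~3.3 and Prop.~3.6]{BS}. All limits are taken as $t\to\infty$ and are understood to be finite.

\begin{theorem}\label{thm-scalar}
Let $d=1$. A strictly stationary MMGOU process exists if and only if one of the following holds.
\begin{itemize}
\item[a)] $B_{-t,0}$ converges in probability.
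\item[b)] There is a measurable $c:S\to\RR$ with $B_{0,t}=c(J_t)-A_{0,t}c(J_0)$ a.s.\ for all $t\ge0$.
\item[c)] $A_{0,t}^{-1}B_{0,t}$ converges in probability.
\end{itemize}
Strong solutions are given by $\lim B_{-t,0}$, by $c(J_0)$ and by $-\lim A_{0,t}^{-1}B_{0,t}$, respectively. A causal strictly stationary process exists if and only if a) or b) holds.

Suppose that b) fails. Then a) implies $A_{0,t}\to0$, and c) implies $|A_{0,t}|\to\infty$, in probability. Further, a) and c) are equivalent to the test (iv) of Theorem \ref{thm-causal} with $H\equiv\RR$, for $\Psi$ and for $\check\Psi$ respectively.

Finally, if a strictly stationary MMGOU process exists, then its law fails to be unique if and only if there is a measurable $g:S\to\RR$ with
\begin{equation}\label{nullhom}
\log|A_{0,t}|=g(J_t)-g(J_0)\quad\text{a.s.\ for all }t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
Note that $\check B_{-t,0}=-A_{0,t}^{-1}B_{0,t}$. So c) is a) for $\check\Psi$, while b) is the same condition for both flows. The three stated variables are strong solutions by (F3), and the first two are $\cF_0^-$-measurable.

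Assume that b) fails. The dimension of an invariant affine bundle is a.s.\ constant by \eqref{mono}, so $H\equiv\RR$ is the only one. By Theorem \ref{thm-causal}, causal stationarity is then equivalent to a) and to (iv), and it implies $A_{0,t}\to0$. The same applies to $\check\Psi$. If any strictly stationary process exists, then so does a strong solution $X$, by Proposition \ref{prop-strong}. By Lemma \ref{lem-transversal} one of $E^-$ and $E^+$ is trivial. Thus $X$ is measurable with respect to $\cF_0^-$ or $\cF_0^+$, and a) or c) holds.

It remains to discuss uniqueness. Suppose that \eqref{nullhom} fails. The flow $x\mapsto x+\log|A_{s,t}|$ satisfies (F1)--(F3), violates b) and has linear part $1$. By what we have just shown it has no strong solution, so $\log|A_{0,t}|$ escapes by Proposition \ref{prop-strong}; compare the coboundary theorem of Schmidt \cite{Schmidt}. Let $V$ be strictly stationary, let $X$ be a strong solution for $\Psi$, and put $Z=V_0-X$. The family $V_t-X_t=A_{0,t}Z$ is tight. For $K>\varepsilon>0$ and $K'=K+|\log K|+|\log\varepsilon|$,
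\[
\PP(|A_{0,t}Z|>\varepsilon)\le\PP(|A_{0,t}Z|>K)+\PP\big(Z\ne0,\,\big|\log|Z|\big|>K\big)+\PP\big(\big|\log|A_{0,t}|\big|\le K'\big).
\]
Averaging over $t$ and then letting $K\to\infty$ gives $T^{-1}\int_0^T\EE[|V_t-X_t|\wedge1]\,dt\to0$. For given $t_1,\dots,t_m$ there is hence a sequence $s_n$ such that $V_{s_n+t_i}-X_{s_n+t_i}\to0$ in probability for all $i$. So $V$ and $(X_t)_{t\ge0}$ have the same finite-dimensional distributions.

If \eqref{nullhom} holds, let $Z$ be uniform on $\{-\lambda,\lambda\}$ and independent of $\cF$. Starting from $V_0=X+Ze^{g(J_0)}$ we get
\[
V_t=X_t+\sgn(A_{0,t})Z\,e^{g(J_t)}.
\]
This process is strictly stationary, because the law of $(\theta_t\omega,\sgn(A_{0,t})Z)$ does not depend on $t$. As $|V_0|\to\infty$ for $\lambda\to\infty$, its law varies with $\lambda$.
\end{proof}

The last construction shows that b) has to be read as a condition on the driving MAP. Under \eqref{nullhom} a causal stationary process need not itself be a function of $J_t$.

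\subsection{The criterion in arbitrary dimension}\label{S3b}

For $d\ge2$ a strong solution can depend on the past and on the future at once. We therefore study the two spaces $W^\pm$ separately. As in the work of Benoist and Bru\`ere \cite{BB} on affine Grassmannians, we linearize the action on affine subspaces by Pl\"ucker coordinates.

Let $\Lambda^r$ be the $r$-th exterior power of $\RR^{d+1}$. An affine map $gx=Ax+B$ induces the linear map $\hat g(x,y)=(Ax+yB,y)$ on $\RR^{d+1}$, and thereby a linear map on each $\Lambda^r$, again denoted by $\hat g$. To a \emph{$p$-plane}, i.e.\ an affine subspace $W=x+\spa(v_1,\dots,v_p)$ of dimension $p$, we assign measurably a unit vector $[W]\in\Lambda^{p+1}$ proportional to $(x,1)\wedge(v_1,0)\wedge\dots\wedge(v_p,0)$. A subspace of $\Lambda^{p+1}$ \emph{contains} $W$ if it contains $[W]$. Two planes have \emph{no common direction} if their parallel linear spaces intersect trivially. For such planes,
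\begin{equation}\label{meet}
[W]\wedge[W']=0\quad\Longleftrightarrow\quad W\cap W'\text{ is a single point.}
\end{equation}
Indeed, the left side says that the linear hulls of $W\times\{1\}$ and $W'\times\{1\}$ share a non-zero vector, and the last coordinate of this vector cannot vanish.

\begin{defin}
A \emph{linked pair of type $(p,q)$} consists of measurable families of non-zero subspaces $\cL^-(j)\subset\Lambda^{p+1}$ and $\cL^+(j)\subset\Lambda^{q+1}$ such that, a.s.\ for all $t\ge0$,
\[
\hat\Psi_{0,t}\cL^\pm(J_0)=\cL^\pm(J_t),\qquad\text{and}\qquad v\wedge w=0\ \text{ for all }v\in\cL^-(J_0),\ w\in\cL^+(J_0).
\]
For such a pair we set $M^-(t):=\hat\Psi_{-t,0}|_{\cL^-(J_{-t})}$ and $M^+(t):=\hat\Psi_{0,t}^{-1}|_{\cL^+(J_t)}$. We say that $M^\pm$ \emph{focuses on} a random plane $W$ if
\[
\|Q_WM^\pm(t)\|\big/\|M^\pm(t)\|\to0\quad\text{in probability as }t\to\infty,
\]
where $Q_W$ is the orthogonal projection onto $[W]^\perp$.
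\end{defin}

\begin{theorem}\label{thm-general}
The following are equivalent.
\begin{itemize}
\item[(i)] There is a strictly stationary MMGOU process.
\item[(ii)] There is an MMGOU process which does not escape.
\item[(iii)] There is a linked pair for which $M^-$ and $M^+$ focus on random planes that a.s.\ have no common direction.
\end{itemize}
The planes in (iii) meet in a single point, which is a strong solution, and every strong solution is obtained in this way.
\end{theorem}

Focusing takes the place of the convergence of an exponential functional. For instance, if $p=0$ and $\cL^-\equiv\RR^{d+1}$, then $M^-$ focuses on the point $X$ if and only if $A_{-t,0}\to0$ and $B_{-t,0}\to X$ in probability. For $d=1$ the types $(0,1)$, $(0,0)$ and $(1,0)$ correspond to the cases a), b) and c) of Theorem \ref{thm-scalar}. The necessity part rests on the following lemma.

\begin{lem}\label{lem-linked}
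Let $F^-$ and $F^+$ be invariant random planes which a.s.\ intersect, and let $F^\pm$ be $\cF_0^\pm$-measurable. Then there is a linked pair such that $\cL^\pm(J_0)$ a.s.\ contains $F^\pm$ and $M^\pm$ focuses on $F^\pm$.
\end{lem}
\begin{proof}
Let $\mu_j^\pm$ be the law of $[F^\pm]$ under $\PP_j$, and put $\cL^\pm(j):=\spa\mu_j^\pm$. We have $[F^-]\wedge[F^+]=0$ a.s., and by (F2) the two factors are independent under $\PP_j$ for $\pi$-a.e.\ $j$. So $v\wedge w$ vanishes on the product of the supports, and by bilinearity on $\cL^-(j)\times\cL^+(j)$.

Given $\cF_0^+$, the vector $[F^-]$ has law $\mu^-_{J_0}$, while $\hat\Psi_{0,t}$ and $J_t$ are fixed. Since $\hat\Psi_{0,t}[F^-]$ is a multiple of $[F_t^-]\in\cL^-(J_t)$, we get $\hat\Psi_{0,t}\cL^-(J_0)\subset\cL^-(J_t)$. Equality follows from \eqref{mono}.

Similarly, the conditional law of the line $\RR[F^-]$ given $\cF^+_{-t}$ is the image of $\mu^-_{J_{-t}}$ under $v\mapsto\RR M^-(t)v$. By martingale convergence it tends to the point mass at $\RR[F^-]$. Hence, for all $\varepsilon>0$,
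\[
\mu^-_{J_{-t}}\big(\{v:|Q_{F^-}M^-(t)v|<\varepsilon|M^-(t)v|\}\big)\to1\quad\text{in probability.}
\]
These measures live on the unit sphere, where $|M^-(t)v|\le\|M^-(t)\|$. By Lemma \ref{lem-span}, we therefore have $\|Q_{F^-}M^-(t)\|\le k\varepsilon\|M^-(t)\|$ outside an event of probability $\PP(\kappa(\mu^-_{J_0})>k)+o(1)$. So $M^-$ focuses on $F^-$. The assertions on $F^+$ follow by passing to $\check\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
By Proposition \ref{prop-strong}, each of (i) and (ii) is equivalent to the existence of a strong solution. Given a strong solution $X$, Lemmas \ref{lem-transversal} and \ref{lem-linked} yield (iii) with the planes $W^\pm$, which meet in $X$.

Conversely, let $M^\pm$ focus on planes $F^\pm$ as in (iii). Choose unit vectors $v(t)$ at which $M^-(t)$ attains its norm. Up to sign, $M^-(t)v(t)/\|M^-(t)\|$ converges to $[F^-]$. Hence $F^-$ is uniquely determined by $M^-$, and $[F^-]$ lies in $\cL^-(J_0)$, the common range of the maps $M^-(t)$.

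For $g=\Psi_{0,s}$ we have $Q_{gF^-}\hat g=Q_{gF^-}\hat gQ_{F^-}$ and $\|\hat gM^-(t)\|\ge\|M^-(t)\|/\|\hat g^{-1}\|$. Thus $\hat gM^-(t)$ focuses on $gF^-$. But $\hat gM^-(t)=M^-(t+s)\circ\theta_s$ also focuses on $F_s^-$, so $F^-$ is invariant. In the same way $F^+$ is invariant and $[F^+]\in\cL^+(J_0)$. By \eqref{meet} the two planes meet in a single point $X$, and their invariance gives $\Psi_{0,s}X=X_s$.
\end{proof}

\subsection{Irreducible flows and Lyapunov exponents}\label{S3c}

If $p+q=d$, the relation $v\wedge w=0$ holds automatically. We now show that the case $p+q<d$ is a degeneracy, like b) in Theorem \ref{thm-scalar}.

\begin{defin}
The flow $\Psi$ is \emph{algebraically irreducible} if there is no family $(\cY(j))_{j\in S}$ with measurable graph, consisting of non-empty proper real algebraic subsets of $\RR^d$, such that $\Psi_{0,t}\cY(J_0)=\cY(J_t)$ a.s.\ for all $t\ge0$.
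\end{defin}

Proper algebraic sets are Lebesgue null sets. So $\Psi$ is algebraically irreducible if, with positive probability, the conditional law of $B_{0,1}$ given $(J_0,J_1,A_{0,1})$ has an absolutely continuous component.

\begin{lem}\label{lem-alg}
Let $\Psi$ be algebraically irreducible. Consider a linked pair of type $(p,q)$ such that $\cL^-(J_0)$ and $\cL^+(J_0)$ a.s.\ contain planes with no common direction. Then $p+q=d$.
\end{lem}
\begin{proof}
Clearly $p+q\le d$; suppose that $p+q<d$. We use standard facts on semialgebraic sets from \cite[Ch.~2]{BCR}. The set $\cU^\pm(j)$ of planes contained in $\cL^\pm(j)$ is semialgebraic, and hence a finite union of smooth manifolds. Let $O(j)$ be the relatively open set of pairs in $\cU^-(j)\times\cU^+(j)$ with no common direction. For $\pi$-a.e.\ $j$ it is non-empty, and by \eqref{meet} every pair $(W,W')\in O(j)$ meets in one point $f(W,W')$.

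The map $f$ is semialgebraic. It extends smoothly to all pairs with no common direction, as the point of $W$ nearest to $W'$. Restrict $f$ to the part of $O(j)$ which lies in a product of two of the manifolds above. For fixed $W$ its values stay in $W$, and for fixed $W'$ they stay in $W'$. Hence its differential has rank at most $p+q<d$. By Sard's theorem the semialgebraic set $f(O(j))$ is a Lebesgue null set. Its Zariski closure $\cY(j)$ is therefore a non-empty proper algebraic set.

This construction commutes with invertible affine maps, so $\Psi_{0,t}\cY(J_0)=\cY(J_t)$ a.s. Finally, $x\in\cY(j)$ means that for every $k$ all polynomials of degree at most $k$ which vanish on $f(O(j))$ vanish at $x$. For each $k$ this is a semialgebraic condition on $(x,\cL^-(j),\cL^+(j))$, by the Tarski-Seidenberg theorem. So the graph of $\cY$ is measurable, which contradicts irreducibility.
\end{proof}

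\begin{theorem}\label{thm-irred}
Let $\Psi$ be algebraically irreducible. A strictly stationary MMGOU process exists if and only if there is a random, not necessarily orthogonal, projection $\Pi$ with $A_{0,t}\Pi=\Pi_tA_{0,t}$ a.s.\ for all $t\ge0$, such that
\[
A_{-t,0}\Pi_{-t}\to0,\qquad A_{0,t}^{-1}(\Id-\Pi_t)\to0,
\]
and the limit
\begin{equation}\label{twosided}
X=\lim_{t\to\infty}\big(\Pi B_{-t,0}-(\Id-\Pi)A_{0,t}^{-1}B_{0,t}\big)
\end{equation}
exists, all in probability. In this case $X$ is the only strong solution, and every strictly stationary MMGOU process has the law of $(X_t)_{t\ge0}$.
\end{theorem}
\begin{proof}
If a stationary process exists, let $X$ be a strong solution. Lemmas \ref{lem-transversal}, \ref{lem-linked} and \ref{lem-alg} give $\RR^d=E^+\oplus E^-$. Let $\Pi$ be the projection onto $E^+$ along $E^-$. The two matrix limits follow from Lemma \ref{lem-contract} for $\Psi$ and $\check\Psi$, since the law of $\|\Pi_t\|$ does not depend on $t$. Then \eqref{twosided} follows from
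\begin{align*}
\Pi X&=A_{-t,0}\Pi_{-t}X_{-t}+\Pi B_{-t,0},\\
(\Id-\Pi)X&=A_{0,t}^{-1}(\Id-\Pi_t)X_t-(\Id-\Pi)A_{0,t}^{-1}B_{0,t}.
\end{align*}
Conversely, define $X$ by \eqref{twosided}. Then
\begin{align*}
\Pi_s\Psi_{0,s}X&=\lim_t\Pi_s\Psi_{-t,s}0=\Pi_sX_s,\\
(\Id-\Pi_s)\Psi_{0,s}X&=\lim_t(\Id-\Pi_s)\Psi_{s,t}^{-1}0=(\Id-\Pi_s)X_s,
\end{align*}
so $X$ is a strong solution. If $V$ is strictly stationary, then $(\Id-\Pi)(V_0-X)=A_{0,t}^{-1}(\Id-\Pi_t)(V_t-X_t)$ tends to zero in probability, and so it vanishes. Thus $V_t-X_t=A_{0,t}\Pi(V_0-X)\to0$ in probability, which proves both uniqueness statements.
\end{proof}

We end with the case of logarithmic moments, where no convergence condition remains. Assume that
\begin{equation}\label{logmom}
\EE\big[\log^+\|A_{0,1}\|+\log^+\|A_{0,1}^{-1}\|+\log^+|B_{0,1}|\big]<\infty.
\end{equation}
The multiplicative ergodic theorem, see \cite[Chs.~3 and 4]{Arnold}, gives a splitting $\RR^d=E^s\oplus E^c\oplus E^u$ according to negative, zero and positive Lyapunov exponents, which is invariant at integer times. The space $E^s$ consists of the $v$ for which $A_{0,n}v$ decays exponentially, and $E^u$ of those for which $A_{-n,0}^{-1}v$ does. So $E^s$ is $\cF_0^+$-measurable and $E^u$ is $\cF_0^-$-measurable. If $\Pi^s,\Pi^c,\Pi^u$ are the projections of the splitting, then $\|A_{-n,0}\Pi^s_{-n}\|$ and $\|A_{0,n}^{-1}\Pi_n^u\|$ a.s.\ decay exponentially.

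\begin{theorem}\label{thm-lyap}
Assume \eqref{logmom}.
\begin{itemize}
\item[a)] A strictly stationary MMGOU process exists if and only if there is a linked pair such that a.s.\ $\cL^-(J_0)$ contains a translate of $E^u$ and $\cL^+(J_0)$ contains a translate of $E^s$.
\item[b)] If $\Psi$ is algebraically irreducible, then a strictly stationary MMGOU process exists if and only if no Lyapunov exponent is zero.
\end{itemize}
\end{theorem}

Sufficiency in b) is the classical result of \cite{AC}, and the series in the following proof are taken from there.

\begin{proof}
a) Let $X$ be a strong solution. Choose $k$ such that $\Gamma=\{\kappa^+\le k\}$ has positive probability, and let $\tau_n$ be the visiting times of $\Gamma$. By Lemmas \ref{lem-contract} and \ref{lem-exp}, $\|A_{\tau_{-n},0}|_{E^+_{\tau_{-n}}}\|$ decays exponentially. By Kingman's theorem, $n^{-1}\log\|A_{-n,0}|_{E^+_{-n}}\|$ and $n^{-1}\log\|A_{0,n}|_{E^+}\|$ converge a.s.\ to the same constant, which is thus negative. Hence $E^+\subset E^s$, and likewise $E^-\subset E^u$.

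It follows that $F^+:=X+E^s=W^++E^s$ is $\cF_0^+$-measurable and $F^-:=X+E^u=W^-+E^u$ is $\cF_0^-$-measurable. Moreover $A_{0,t}E^s=E^s_t$ for all real $t\ge0$, because $A_{t,t+n}A_{0,t}=A_{n,n+t}A_{0,n}$ and $n^{-1}\log\|A_{n,n+t}^{\pm1}\|\to0$ in probability. The same holds for $E^u$. So $F^\pm$ are invariant, and Lemma \ref{lem-linked} provides the linked pair.

Conversely, given such a pair, let $\cX$ be the set of all $x$ for which $\cL^-(J_0)$ contains $x+E^u$. It is the solution set of a measurable system of affine equations, it is non-empty, and $\Psi_{0,1}\cX=\cX_1$. Let $y+E^s$ be contained in $\cL^+(J_0)$. By \eqref{meet}, $x-y\in E^s\oplus E^u$ for every $x\in\cX$. Hence $\Pi^c\cX$ consists of a single random point $X^c$, and $X^c_1=A_{0,1}X^c+\Pi_1^cB_{0,1}$. By \eqref{logmom} the two series in
\[
X:=X^c+\sum_{n\le0}A_{n,0}\Pi_n^sB_{n-1,n}-\sum_{n\ge1}A_{0,n}^{-1}\Pi_n^uB_{n-1,n}
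\]
converge a.s., and shifting the index shows that $X_1=\Psi_{0,1}X$. Remark \ref{rem-skeleton} and Proposition \ref{prop-strong} now yield a strong solution.

b) If $E^c=\{0\}$, the full exterior powers form a linked pair as in a), since $\Lambda^{d+2}=\{0\}$. Conversely, a) and Lemma \ref{lem-alg} give $\dim E^s+\dim E^u=d$.
\end{proof}

\begin{ex}
Consider the multivariate Markov-modulated Ornstein-Uhlenbeck process
\[
dV_t=\big(\beta(J_t)-\alpha(J_t)V_t\big)dt+\Sigma(J_t)\,dZ_t,
\]
where the coefficients are bounded and measurable, $Z$ is a standard Brownian motion in $\RR^d$ independent of $J$, and $\pi(\det\Sigma\ne0)>0$. Given $J$, the vector $B_{0,1}$ is Gaussian, and it is non-degenerate with positive probability. So $\Psi$ is algebraically irreducible, and \eqref{logmom} holds. By Theorem \ref{thm-lyap} a stationary solution exists if and only if no Lyapunov exponent of $\dot x=-\alpha(J_t)x$ vanishes. By Corollary \ref{cor-log} a causal one exists if and only if all exponents are negative. For $d=1$ these conditions read $\int\alpha\,d\pi\ne0$ and $\int\alpha\,d\pi>0$, for every ergodic modulator.
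\end{ex}

\begin{ex}\label{ex-quadric}
For $d\le2$, Theorems \ref{thm-irred} and \ref{thm-lyap} b) remain true if one only assumes that $H\equiv\RR^d$ is the sole invariant affine bundle. Indeed, if $\dim E^-+\dim E^+<d\le2$, then one of $W^\pm$ is a point. By (F2) the other one is then a function of $J_0$, and it defines a proper invariant affine bundle.

For $d=3$ this is false, already without modulation. Let $Z^1,Z^2$ be independent two-sided standard Brownian motions, let $\varepsilon\in\RR$, and consider
\[
dV^1_t=-V^1_tdt+dZ^1_t,\qquad dV_t^2=V^2_tdt+dZ^2_t,\qquad dV_t^3=V_t^2\,dZ^1_t+V_t^1\,dZ^2_t+\varepsilon\,dt.
\]
The matrix $A_{0,t}$ is triangular with diagonal $(e^{-t},e^t,1)$, so the Lyapunov exponents are $-1$, $1$ and $0$. By It\^o's formula, $V^3_t-V^1_tV^2_t-\varepsilon t$ is constant. For every $x$ the support of $\Psi_{0,1}x$ is thus a hyperbolic paraboloid, and no proper affine subspace is invariant. If $\varepsilon\ne0$, every solution escapes. If $\varepsilon=0$, the paraboloids $\{x_3-x_1x_2=a\}$ are invariant, and each of them carries the strong solution
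\[
X^1=\int_{-\infty}^0e^{s}\,dZ^1_s,\qquad X^2=-\int_0^\infty e^{-s}\,dZ^2_s,\qquad X^3=X^1X^2+a.
\]
So for non-causal solutions the irreducibility assumption of \cite{BP} implies neither uniqueness nor the absence of a zero exponent.
\end{ex}

\end{document}
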